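\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\uu}{\underline u}
\newcommand{\eps}{\epsilon}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Two-particle Wegner bounds\\ by a cyclic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Chulaevsky--Suhov Wegner bounds for two interacting particles on $\Z^d$ in an IID potential with an arbitrary marginal distribution. The proof couples the potential with a copy of itself and counts dimensions. It also removes a volume factor from both bounds.
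\end{abstract}

\section{Introduction. The results}

The subject of this note is the two-particle tight binding model of Chulaevsky and Suhov \cite{CS}. A configuration is a pair $\ux=(x_1,x_2)\in\Z^d\times\Z^d$, and $\|\cdot\|$ denotes the sup-norm. The Hamiltonian in a finite set $\Lam$ of configurations is the Hermitian matrix acting on $\phi\in\C^\Lam$ by
\begin{equation}\label{H}
H_\Lam\phi(\ux)=\sum_{\uy\in\Lam:\,\|\uy-\ux\|=1}\phi(\uy)
+\big(U(\ux)+gV(x_1)+gV(x_2)\big)\phi(\ux).
\end{equation}
Its spectrum is denoted by $\Sigma(H_\Lam)$. We make two assumptions.

\medskip\noindent
(I) The real random variables $V(y)$, $y\in\Z^d$, are IID. Their distribution function $F$ is arbitrary, and we put
\[
s(t)=\sup_{a\in\R}\big(F(a+t)-F(a)\big),\qquad t>0.
\]

\noindent
(II) The interaction $U$ is a non-random real function, and $g\in\R\setminus\{0\}$.

\medskip
The box $\Lam=\Lam_L(\uu)$ with centre $\uu=(u_1,u_2)\in\Z^d\times\Z^d$ is the product $\Pi_1\Lam\times\Pi_2\Lam$ of its projections
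\[
\Pi_j\Lam=\{y\in\Z^d:\ \|y-u_j\|\le L\},\qquad j=1,2.
\]
We write $\Pi\Lam=\Pi_1\Lam\cup\Pi_2\Lam$. The sums $V(x_1)+V(x_2)$, $\ux\in\Lam$, generate a sigma-algebra which we call $\mathfrak B[\Lam]$. We begin with the single-volume bound.

\begin{Thm}\label{T1}
For every box $\Lam$ and all $E\in\R$, $\eps>0$ and $t>\eps/|g|$,
\begin{equation}\label{one}
\P\big(\dist[\Sigma(H_\Lam),E]\le\eps\big)\le 2\,|\Lam|\,s(t).
\end{equation}
\end{Thm}

For the two-volume bound, let $S(u_1,u_2)=(u_2,u_1)$. Set $c(\uu)=2$ if $u_1=u_2$, and $c(\uu)=4$ otherwise.

\begin{Thm}\label{T2}
Let $\Lam=\Lam_L(\uu)$ and $\Lam'=\Lam_L(\uu')$, where
\begin{equation}\label{sep}
\min\big\{\|\uu-\uu'\|,\ \|S(\uu)-\uu'\|\big\}>2L.
\end{equation}
After interchanging $\uu$ and $\uu'$ if necessary, for all $\eps>0$ and $t>\eps/|g|$ we have, almost surely,
\begin{equation}\label{two}
\P\big(\dist[\Sigma(H_\Lam),\Sigma(H_{\Lam'})]\le\eps\ \big|\ \mathfrak B[\Lam']\big)
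\le c(\uu)\,|\Lam|\,|\Lam'|\,s(t).
\end{equation}
\end{Thm}

Theorems 1 and 2 of \cite{CS} are the same statements for $L>1$, with \eqref{sep} replaced by the stronger requirement that the minimum be at least $8L$, and with the right-hand sides
\begin{equation}\label{old}
|\Lam|\,|\Pi\Lam|\,s(2\eps)\qquad\text{and}\qquad|\Lam|\,|\Lam'|\,|\Pi\Lam|\,s(2\eps).
\end{equation}
They follow from ours with $t=2\eps$. Indeed, for $L\ge1$ each projection has at least three points, and the projections differ if $u_1\ne u_2$, so $2\le c(\uu)\le|\Pi\Lam|$. The choice $t=2\eps$ is allowed whenever $|g|>1/2$. A lower bound on $|g|$ is implicit in \cite{CS}, and \eqref{old} is false without one; see Remark~\ref{Rg}.

Estimates of this type go back to Wegner \cite{W}. The proof in \cite{CS} uses Stollmann's lemma \cite{St}, which is the source of the factor $|\Pi\Lam|$. It is known that this factor can be removed. Kirsch \cite{K} treats potentials with a bounded density by smoothing the eigenvalue counting function, differentiating the eigenvalues and using interlacing. For one particle, the authors of \cite{HKNSV} reach arbitrary $F$ by combining smoothing with a site-by-site telescoping sum and a Stieltjes integration by parts. The shortest earlier proof known to us is that of Klein and Nguyen \cite[Theorem 2.3 and Corollary 2.4]{KN}. It is written for bounded densities and takes the spectral averaging theorem as an input. Sabri \cite{Sa} covers general distributions, for which one needs spectral averaging for singular measures (cf.\ \cite{CHK}).

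The proof in Section 2 needs none of these tools. We construct a second potential with the same law as $V$ which exceeds $V$ by at least $t$ outside a sparse random set of sites. The two Hamiltonians are then compared once, on the functions that vanish at the affected configurations. Only elementary probability and the diagonalisation of Hermitian matrices are used.

The ingredients have precedents. Lemma~\ref{Lc} is a special case of the solution of Kolmogorov's problem on sums with given marginals \cite{M,R,FNS}. Shamis \cite{Sh} couples potentials site by site to compare the densities of states of two different distributions. Rank bounds on the counting function appear in \cite{K}, and conditioning on the potential outside one projection appears in \cite{CS,KN}. The step we have not found in the literature is the use of Lemma~\ref{Lc} to compare the Hamiltonian with a copy of itself.

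\section{A cyclic coupling. Proof of Theorems 1 and 2}

\subsection{The coupling and its use}

\begin{Lem}\label{Lc}
For every $t>0$ there are random variables $X$ and $X'$, each with distribution function $F$, such that $\P(X'<X+t)\le s(t)$.
\end{Lem}

\begin{proof}
Let $q(p)=\inf\{a:F(a)\ge p\}$, $0<p<1$, so that $q(p)\le a$ if and only if $p\le F(a)$. Take $\xi$ uniform on $(0,1)$ and set
\[
X=q(\xi),\qquad X'=q\big((\xi+s(t))\bmod 1\big).
\]
Both arguments of $q$ are uniform, so both variables have distribution function $F$. On the event $\xi+s(t)<1$, which has probability $1-s(t)$,
\[
\xi+s(t)\le F(X')\le F(X'-t)+s(t).
\]
Thus $\xi\le F(X'-t)$, that is, $X\le X'-t$.
\end{proof}

For $\Gamma\subset\Z^d$, let $\P_\Gamma$ and $\E_\Gamma$ denote probability and expectation over $V(y)$, $y\in\Gamma$, with the other values of $V$ fixed arbitrarily. Let $N(a)$ be the number of eigenvalues of $H_\Lam$ in $(-\infty,a]$, counted with multiplicity.

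\begin{Lem}\label{Lw}
Suppose that $\Gamma$ contains $m$ of the projections $\Pi_1\Lam$, $\Pi_2\Lam$, where $m=1$ or $2$. If $t>0$ and $b-a=m|g|t$, then
\begin{equation}\label{count}
\E_\Gamma\big[N(b)-N(a)\big]\le2\,|\Lam|\,s(t).
\end{equation}
\end{Lem}

\begin{proof}
Let $(V(y),V'(y))$, $y\in\Gamma$, be independent copies of $(X,X')$ if $g>0$, and of $(X',X)$ if $g<0$. Put $V'=V$ outside $\Gamma$, and define $H'_\Lam$ and $N'$ using $V'$ in place of $V$. Then $N'(b)$ has the same law as $N(b)$.

Call $y\in\Gamma$ \emph{bad} if $gV'(y)<gV(y)+|g|t$. Let $B$ be the set of $\ux\in\Lam$ for which $x_1$ or $x_2$ is bad. By Lemma~\ref{Lc},
\[
\E|B|\le2\,|\Lam|\,s(t).
\]
The matrix $H'_\Lam-H_\Lam$ is diagonal, and its entry at each $\ux\notin B$ is at least $m|g|t=b-a$.

Take the span of the eigenvectors of $H'_\Lam$ with eigenvalues $\le b$. The functions in it that vanish on $B$ form a subspace of dimension at least $N'(b)-|B|$, and they satisfy
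\[
(H_\Lam\phi,\phi)\le(H'_\Lam\phi,\phi)-(b-a)(\phi,\phi)\le a\,(\phi,\phi).
\]
This subspace therefore has trivial intersection with the span of the eigenvectors of $H_\Lam$ with eigenvalues $>a$. Hence
\[
N'(b)-|B|\le N(a),
\]
and taking expectations gives \eqref{count}.
\end{proof}

If $t>\eps/|g|$, then $[E-\eps,E+\eps]$ is covered by $2/m$ intervals $(a,b]$ of length $m|g|t$. So, for $\Gamma$ and $m$ as in Lemma~\ref{Lw}, Markov's inequality gives
\begin{equation}\label{prob}
\P_\Gamma\big(\dist[\Sigma(H_\Lam),E]\le\eps\big)\le\frac4m\,|\Lam|\,s(t),\qquad E\in\R.
\end{equation}

\subsection{Proof of Theorems 1 and 2}

\begin{proof}[Proof of Theorem \ref{T1}]
Use \eqref{prob} with $\Gamma=\Pi\Lam$ and $m=2$.
\end{proof}

The separation condition enters only through the following fact.

\begin{Lem}\label{Lg}
Under \eqref{sep}, some projection of one of the boxes $\Lam$, $\Lam'$ is disjoint from both projections of the other.
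\end{Lem}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma~\ref{Lg}, after interchanging the boxes if necessary, some projection $\Gamma=\Pi_i\Lam$ is disjoint from $\Pi\Lam'$. Condition on all $V(y)$ with $y\notin\Gamma$. This fixes the $|\Lam'|$ eigenvalues of $H_{\Lam'}$ and, by independence, leaves the law of the potential on $\Gamma$ unchanged.

Apply \eqref{prob} with $E$ equal to each of these eigenvalues, taking $m=2$ if $u_1=u_2$ and $m=1$ otherwise. Summing, we bound the conditional probability of the event in \eqref{two} by $c(\uu)|\Lam||\Lam'|s(t)$. The sigma-algebra on which we conditioned contains $\mathfrak B[\Lam']$, so \eqref{two} follows from the tower property.
\end{proof}

\subsection{Proof of Lemma \ref{Lg}}

Consider the $2\times2$ table of distances $\|u_i-u'_j\|$. Condition \eqref{sep} says that some diagonal entry and some off-diagonal entry exceed $2L$. In a $2\times2$ table, two such entries make up a row or a column. So one of the four centres is at distance greater than $2L$ from both centres of the other box. The projection around this centre is the required one. \qed

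\section{Concluding remarks}

\begin{Rem}\label{Rg}
No restriction on $g$ is printed in \cite{CS}, but the monotonicity condition (2.5) used there requires $g\ge1/2$ in Theorem 1 and $g\ge1$ in Theorem 2.

Some restriction is necessary. Take $U=0$, $V(y)$ uniform on $[0,1]$, $g>0$ and $\eps=2g$, and let $E$ be an eigenvalue of the hopping term in \eqref{H}. Then $H_\Lam$ and $H_{\Lam'}$ each have an eigenvalue in $[E,E+2g]$. The events in \eqref{one} and \eqref{two} are thus certain, while the bounds \eqref{old} tend to $0$ with $g$.

At the borderline $|g|=1/2$, Theorem~\ref{T1} with $t=4\eps$ gives the bound $4|\Lam|s(2\eps)$, because $s(4\eps)\le2s(2\eps)$. This still implies the first bound in \eqref{old} for every integer $L>1$.
\end{Rem}

\begin{Rem}
The coupling also proves Stollmann's lemma. Let $\Phi:\R^p\to\R$ be measurable and non-decreasing in each variable, with $\Phi(v+t(1,\dots,1))\ge\Phi(v)+t$ for all $v$. Couple each of the $p$ coordinates independently by Lemma~\ref{Lc}. Then $\Phi(V')\ge\Phi(V)+t$ outside an event of probability at most $p\,s(t)$, so
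\[
\P\big(a<\Phi(V)\le a+t\big)=\P\big(\Phi(V')\le a+t\big)-\P\big(\Phi(V)\le a\big)\le p\,s(t).
\]
Here a single bad site makes us discard the whole sample. In Lemma~\ref{Lw} we discard only the configurations that use that site, and this is why the factor $|\Pi\Lam|$ disappears.
\end{Rem}

\begin{Rem}
For $n$ particles one has $\E|B|\le n|\Lam|s(t)$, so Lemma~\ref{Lw} holds for $1\le m\le n$ with $n$ in place of the factor $2$. The proof of Theorem~\ref{T2} then gives the bound $2n|\Lam||\Lam'|s(t)$ for any two boxes that satisfy the conclusion of Lemma~\ref{Lg}. That conclusion holds when the sets of centres are at Hausdorff distance greater than $2L$, the notion of separation used in \cite{AW,KN}.
\end{Rem}

\end{document}
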